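\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathrm P}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{$\bullet$ \bf #1}\par\smallskip\noindent}

\title{A sharp angle condition for second order differential inclusions with inelastic collisions: convergence of a numerical scheme and non-existence of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the moving sets, defined by finitely many positively independent $C^2$ constraints, in which frictionless dynamics with Moreau's inelastic impact law is solvable for every force: their tangent cones must have no obtuse dihedral angle. Under this condition Maury's scheme converges, up to a subsequence, to a solution, even for $C^1$ constraints. If it fails at one point, there is a force for which no solution exists. For fixed constraints, in particular for three rigid spheres, this force is $C^\infty$. This corrects existence theorems stated without an angle condition. In every geometry, we bound the deviation of the numerical limits from the impact law, with an optimal constant.
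\end{abstract}

\noindent{\bf Key-words:} Second order differential inclusions; Inelastic collisions; Non-existence; Numerical scheme.

\medskip\noindent{\bf MSC:} 34A60; 34A12; 65L20; 70F35.

\section{Introduction}

We study a point confined to a moving set
$$Q(t):=\{q\in\R^d,\ g_i(t,q)\ge0\text{ for }i=1,\dots,p\},\qquad t\in I:=[0,T],$$
with frictionless contacts and perfectly inelastic collisions. Following M.~Schatzman \cite{Sc} and J.J.~Moreau \cite{Mo}, its motion is described by
\begin{equation}\label{P}
\left\{\begin{array}{l}
q(t)\in Q(t),\qquad \dot q=u,\\[3pt]
du=f(t,q,u)\,dt+\sum_{i}\nabla g_i(t,q)\,d\lambda_i,\\[3pt]
\operatorname{supp}\lambda_i\subset\{t,\ g_i(t,q(t))=0\},\\[3pt]
q(0)=q_0\in\operatorname{int}Q(0),\qquad u^+(0)=u_0,
\end{array}\right.
\end{equation}
together with the impact law
\begin{equation}\label{M}
u^+(t)=\PP_{\C_{t,q(t)}}\,u^-(t)\qquad\text{for all }t\in\,]0,T[.
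\end{equation}
Here $q$ is Lipschitz, $u$ has bounded variation and the $\lambda_i$ are finite nonnegative measures. We write $\nabla$ for the gradient in $q$, $\PP$ for the Euclidean projection and $\C_{t,q}$ for the set of admissible velocities, defined below. For $C^2$ constraints, the second and third lines of (\ref{P}) say that $f\,dt-du$ takes its values in the proximal normal cone to $Q(t)$.

For one constraint, existence is due to M.D.P.~Monteiro Marques \cite{MM} and to L.~Paoli and M.~Schatzman \cite{PS}. For several constraints with independent gradients, P.~Ballard \cite{Ba} proved existence and uniqueness when the data are analytic. Without analyticity, L.~Paoli \cite{Pa1,Pa2} obtained solutions when the active gradients are linearly independent and satisfy
\begin{equation}\label{angle}
\ps{\nabla g_i}{\nabla g_j}\le0\qquad(i\ne j),
\end{equation}
a condition which comes from her study of continuous dependence on the data \cite{Pa0}. Moving constraints are considered in \cite{Pa3,AT}.

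B.~Maury \cite{Ma} introduced the scheme recalled below and proved its convergence for one constraint. F.~Bernicot and A.~Lefebvre-Lepot \cite[Theorem 1.3]{BL} stated that it converges to a solution of (\ref{P})--(\ref{M}) for several moving convex $C^2$ constraints, with no condition like (\ref{angle}). F.~Bernicot and J.~Venel \cite[Theorem 1.3]{BV} extended the existence statement to a class of prox-regular sets. We shall see that \emph{both statements are false as they stand}. The compactness part of \cite{BL} holds, even under weaker assumptions, but the limits may violate (\ref{M}), and the problem may have no solution at all. Our purpose is to find exactly when the conclusion of \cite{BL} is true.

\bigskip\noindent{\bf The framework}

\medskip\noindent
The $g_i$ are continuous on $I\times\R^d$. We write $z=(t,q)$ and $\Omega:=\{z,\ q\in Q(t)\}$, and we set
$$V_i(z,v):=\partial_tg_i(z)+\ps{\nabla g_i(z)}{v}.$$
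For $z\in\Omega$, the active set is $J(z):=\{i,\ g_i(z)=0\}$. The set of admissible velocities and the tangent cone to $Q(t)$ are
$$\C_z:=\{v,\ V_i(z,v)\ge0\ \ \forall i\in J(z)\},\qquad \T_z:=\{v,\ \ps{\nabla g_i(z)}{v}\ge0\ \ \forall i\in J(z)\}.$$
We make three assumptions.
\begin{itemize}
\item[(H1)] For some $R>0$, the $g_i$ are $C^1$ on $\{z\in I\times\R^d,\ d(z,\Omega)<R\}$, with bounded and uniformly continuous derivatives.
\item[(H2)] There are $\delta,\rho>0$ such that, for each $z\in\Omega$, some unit vector $\nu$ satisfies $\ps{\nabla g_i(z)}{\nu}\ge\delta$ whenever $g_i(z)\le\rho$.
\item[(H3)] $f(t,q,u)$ is measurable in $t$ and continuous in $(q,u)$, and $|f|\le F(t)(1+|q|+|u|)$ with $F\in L^1(I)$.
\end{itemize}
Assumptions (A0)--(A6) of \cite{BL} imply (H1) and (H2): take $\nu$ along the point of least norm in the convex hull of the almost active gradients. We require neither convexity nor second derivatives of the $g_i$, nor Lipschitz continuity of $f$.

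A polyhedron with nonempty interior has an \emph{obtuse dihedral angle} if two of its facets meet along a face of codimension two and their inward unit normals satisfy $\ps{\xi_1}{\xi_2}>0$. The decisive condition is the following.
\begin{itemize}
\item[(G)] For every $(t,q)\in\Omega$ with $0<t<T$, the cone $\T_{t,q}$ has no obtuse dihedral angle.
\end{itemize}
It depends only on the sets $Q(t)$, and it reduces to (\ref{angle}) when the active gradients are independent.

Let $h=T/N$ and $t^n=nh$. Starting from $(q^0,u^0)=(q_0,u_0)$, the scheme of \cite{Ma,BL} is
\begin{equation}\label{scheme}
u^{n+1}=\PP_{K^n}[u^n+hf^n],\qquad q^{n+1}=q^n+hu^{n+1},
\end{equation}
where $hf^n:=\int_{t^n}^{t^{n+1}}f(t,q^n,u^n)\,dt$ and
$$K^n:=\{v,\ \ell_i^n(v)\ge0\ \ \forall i\},\qquad \ell^n_i(v):=g_i(t^{n+1},q^n)+h\ps{\nabla g_i(t^{n+1},q^n)}{v}.$$
The projection provides multipliers $\lambda_i^{n+1}\ge0$ such that
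\begin{equation}\label{KT}
u^{n+1}-u^n-hf^n=h\sum_i\lambda_i^{n+1}\nabla g_i(t^{n+1},q^n),\qquad \lambda_i^{n+1}\ell_i^n(u^{n+1})=0.
\end{equation}
Let $q_h$ be the piecewise affine interpolation of $(q^n)$. Let $u_h$ and $\lambda_h$ be equal to $u^{n+1}$ and $\lambda^{n+1}$ on $]t^n,t^{n+1}]$.

\bigskip\noindent{\bf Results}

\begin{thm}\label{T1}
Assume (H1)--(H3). The scheme is well defined for small $h$. Every sequence $h\to0$ has a subsequence along which $q_h\to q$ uniformly, $u_h\to u$ in $L^1$ and $\lambda_h\rightharpoonup\lambda$ as measures. Every such limit solves (\ref{P}) and has the following properties.
\begin{itemize}
\item[(a)] Let $0<t<T$ and $z=(t,q(t))$. Then $u^+(t)\in\C_z$, we have $|u^+(t)-w|\le|u^-(t)-w|$ for all $w\in\C_z$, and
\begin{equation}\label{defect}
\big|u^+(t)-\PP_{\C_z}u^-(t)\big|^2\le\sum_{i<j}\lambda_i(\{t\})\,\lambda_j(\{t\})\,\ps{\nabla g_i(z)}{\nabla g_j(z)}_+ ,
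\end{equation}
where the sum runs over the active pairs with non-parallel gradients.
\item[(b)] If (G) holds, then (\ref{M}) holds.
\end{itemize}
\end{thm}

\begin{thm}\label{T2}
Assume (H1) and (H2), with $g_i$ of class $C^m$ near $\Omega$, $2\le m\le\infty$. If (G) fails, there are a force $f=f(t)$ of class $C^{m-2}$, initial data $(q_0,u_0)$ and a time $t_*\in\,]0,T[$ such that (\ref{P})--(\ref{M}) has no solution on any interval $[0,T']$ with $T'>t_*$. If the constraints do not depend on time, $f$ can be taken $C^\infty$.
\end{thm}

\begin{cor}
For $C^2$ constraints satisfying (H1) and (H2), the following are equivalent:
\begin{itemize}
\item[(i)] condition (G);
\item[(ii)] for all forces satisfying (H3) and all initial data, every limit of the scheme solves (\ref{P})--(\ref{M});
\item[(iii)] for all continuous forces $f(t)$ and all initial data, (\ref{P})--(\ref{M}) has a solution.
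\end{itemize}
\end{cor}

The fixed wedge $\{(x,y),\ y\ge0,\ x+y\ge0\}$ satisfies the assumptions of \cite{BL} and \cite{BV}, but not (G). So Theorem \ref{T2} contradicts the two statements quoted above. It also shows that analyticity cannot be replaced by $C^\infty$ regularity in the existence part of Ballard's theorem. Non-uniqueness for $C^\infty$ forces and discontinuous dependence at corners are classical \cite{Sc,Ba,Pa0}, but we know of no earlier example of non-existence for this problem.

\begin{rem}\label{ex}
The scheme can already fail for a constant force. Take $g_1=y$, $g_2=x+y$, $f=(2,0)$, $q_0=(2,1)$ and $u_0=(-3,-1)$. The free motion reaches the corner at $t=1$ with $u^-=(-1,-1)$, and (\ref{M}) prescribes $u^+=0$. For $h=1/n$ with $n>6$, the scheme gives $q^n=(h,0)$ and
$$u^n=(-1,-1),\qquad u^{n+1}=(-1+2h,0),\qquad u^{n+2}=(-\tfrac12+h,\tfrac12-3h).$$
It then slides along $g_2=0$. In the limit, $u^+(1)=(-\frac12,\frac12)$, $\lambda_1(\{1\})=1$ and $\lambda_2(\{1\})=\frac12$. Both sides of (\ref{defect}) equal $\frac12$, so its constant is optimal.

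This example also locates the gap in the proof of \cite[Theorem 3.4]{BL}, where the limit of $\sum_k|u^{k+1}-u^k|^2$ is bounded below by $|u^+-u^-|^2$. Here these two numbers are $\frac32$ and $\frac52$.
\end{rem}

Sections \ref{s2} and \ref{s3} prove Theorems \ref{T1} and \ref{T2}. Each uses one geometric proposition, whose proof is deferred to Section \ref{s4}. Section \ref{s5} deals with rigid spheres.

\section{Convergence result}\label{s2}

We prove Theorem \ref{T1} in five steps. The first two use an interior velocity in the manner of \cite{MM,BL}. Let $\beta$ be a bound and $\omega$ a modulus of continuity for the space-time gradients of the $g_i$.

\begin{lem}\label{good}
There are $\theta\in\,]0,R/3[$ and $L>0$ with the following property. For each $z\in\Omega$ there is $w$, with $|w|=L$, such that for each $i$ one of the inequalities
$$g_i\ge\rho/2,\qquad \ps{\nabla g_i}{w}\ge\beta+1$$
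holds at all points of $I\times\R^d$ within distance $2\theta$ of $z$.
\end{lem}

\begin{proof}
Choose $\theta$ with $2\beta\theta\le\rho/2$ and $\omega(2\theta)\le\delta/2$, and take $w=L\nu$ with $L=2(\beta+1)/\delta$. The first inequality holds if $g_i(z)>\rho$, and the second one otherwise.
\end{proof}

\step{Step 1: The scheme is well defined and the velocities are bounded}
Let $K\ge\max\{L,|u_0|\}$ be a constant, fixed below independently of $h$. Put $z^n:=(t^n,q^n)$ and $\eta_h:=(1+K)\,\omega((1+K)h)$, which tends to $0$. If $h$ is small, $d(z^n,\Omega)\le\theta$ and $|v|\le K$, then
\begin{equation}\label{cons}
\ell_i^n(v)\text{ and }g_i(t^{n+1},q^n+hv)\text{ are within }h\eta_h\text{ of }g_i(z^n)+hV_i(z^n,v).
\end{equation}
We prove by induction that, for small $h$,
\begin{equation}\label{ind}
|u^n|\le K,\qquad d(z^n,\Omega)\le2Kh,\qquad g_i(z^n)\ge-2h\eta_h\quad\text{for all }i.
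\end{equation}
This is clear for $n=0$. Assume it up to rank $n$, and group the indices into blocks: $n_0=0$, and $n_{j+1}$ is the first integer such that $\sum_{n_j<k\le n_{j+1}}h(1+|u^k|)\ge\theta$. Let $w_j$ be given by Lemma \ref{good} at a point of $\Omega$ nearest to $z^{n_j}$.

If $n_j\le n<n_{j+1}$, then $z^n$ is within $2\theta$ of that point. Hence
$$g_i(z^n)+hV_i(z^n,w_j)\ge\min\{\rho/2-h\beta(1+K),\ h-2h\eta_h\}.$$
By (\ref{cons}), for small $h$,
\begin{equation}\label{inter}
\ell_i^n(w_j)\ge h/2\quad\text{for all }i,\qquad q^n+hw_j\in Q(t^{n+1}).
\end{equation}
So $w_j\in K^n$, the velocity $u^{n+1}$ is defined, and $|u^{n+1}-w_j|\le|u^n-w_j|+h|f^n|$. The same holds at the earlier steps, and summing gives
$$|u^{n+1}|\le|u_0|+2L(j+1)+\sum_{k\le n}h|f^k|,\qquad\text{where } j\theta\le T+\sum_{k\le n}h|u^k|.$$
Put $F_k:=\int_{t^k}^{t^{k+1}}F$. Using (H3) and $|q^k|\le|q_0|+\sum_{l\le k}h|u^l|$, we get
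$$|u^{n+1}|\le C_0+\sum_{k\le n}(C_0h+F_k)|u^k|,$$
with $C_0\ge\max\{L,|u_0|\}$ independent of $K$ and $h$. The discrete Gronwall lemma gives $|u^{n+1}|\le K$ for the choice $K:=C_0\exp(C_0T+\|F\|_{L^1})$. The two other bounds in (\ref{ind}) at rank $n+1$ follow from (\ref{inter}) and from (\ref{cons}) with $v=u^{n+1}$.

\step{Step 2: Bounds on the multipliers and on the variation}
Let $\tilde u^n:=u^n+hf^n$ and $n_j\le n<n_{j+1}$. By (\ref{KT}) and (\ref{inter}),
$$h\sum_i\lambda_i^{n+1}\le2\sum_i\lambda_i^{n+1}\ell_i^n(w_j)=2\ps{u^{n+1}-\tilde u^n}{w_j-u^{n+1}}\le|\tilde u^n-w_j|^2-|u^{n+1}-w_j|^2.$$
On each block the right-hand side telescopes, up to an error $O(\sum h|f^n|)$. There are at most $1+T(1+K)/\theta$ blocks. So $\lambda_h$ is bounded in $L^1$, and by (\ref{KT}) $u_h$ is bounded in $BV$.

\step{Step 3: The limits solve (\ref{P})}
By Helly's theorem and weak compactness, along a subsequence $u_h\to u$ pointwise and in $L^1$, $q_h\to q$ uniformly, and $\lambda_h\rightharpoonup\lambda$. By (\ref{ind}), $q(t)\in Q(t)$.

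The step functions $\nabla g_i(t^{n+1},q^n)$ converge uniformly to $\nabla g_i(t,q(t))$. Since $\|u_h(\cdot-h)-u_h\|_{L^1}=O(h)$, the functions equal to $f(t,q^n,u^n)$ on $]t^n,t^{n+1}]$ converge in $L^1$ to $f(t,q,u)$ by dominated convergence. So (\ref{KT}) passes to the limit. By (\ref{KT}) and (\ref{cons}),
\begin{equation}\label{sat}
\lambda_i^{n+1}>0\ \Longrightarrow\ g_i(z^{n+1})\le2h\eta_h,
\end{equation}
which gives the condition on the supports. By (H2), all the $g_i(0,q_0)$ are positive. Thus $\lambda_h=0$ on a fixed neighbourhood of $0$, and $u^+(0)=u_0$.

\step{Step 4: The impact inequalities}
Fix $t_0\in\,]0,T[$, and write $z_0=(t_0,q(t_0))$, $J=J(z_0)$ and $u^\pm=u^\pm(t_0)$. Taking the right derivative of $g_i(t,q(t))$ at $t_0$ shows that $u^+\in\C_{z_0}$.

Consider intervals $[t_0-\epsilon,t_0+\epsilon]$ whose ends are not atoms of $\lambda$, and let $\epsilon\to0$ slowly enough as $h\to0$. This yields integers $n_-<n_+$, depending on $h$, such that
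$$t^{n_\pm}\to t_0,\qquad u^{n_\pm}\to u^\pm,\qquad \sum_{n_-\le n<n_+}h\lambda_i^{n+1}\to\lambda_i(\{t_0\}).$$
From now on $n_-\le n<n_+$, and the symbols $o(\cdot)$ are uniform in $n$. We have $\sum_nh|f^n|=o(1)$, and $\lambda_i^{n+1}=0$ for $i\notin J$. By (\ref{cons}) and the last bound in (\ref{ind}), for $i\in J$,
\begin{equation}\label{vel}
g_i(z^{n+1})\le o(h)\ \Longrightarrow\ V_i(z_0,u^{n+1})\le o(1).
\end{equation}
For $w\in\C_{z_0}$, it follows from (\ref{KT}), (\ref{sat}) and (\ref{vel}) that
$$|u^{n+1}-w|^2-|\tilde u^n-w|^2\le2\ps{u^{n+1}-\tilde u^n}{u^{n+1}-w}\le o(1)\sum_ih\lambda_i^{n+1}.$$
Summing over $n$ gives $|u^+-w|\le|u^--w|$.

Let $\mathcal N$ be the set of unit vectors $\nabla g_i(z_0)/|\nabla g_i(z_0)|$, $i\in J$. For $\xi\in\mathcal N$, let $J_\xi$ be the set of indices $i\in J$ giving the direction $\xi$, and put
$$W_\xi(v):=\min_{i\in J_\xi}\frac{V_i(z_0,v)}{|\nabla g_i(z_0)|}=\ps{\xi}{v}+\text{constant}.$$

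\begin{lem}\label{last}
Let $\mathcal S\subset\mathcal N$, and suppose that $\nabla g_j(z_0)=\sum_{\xi\in\mathcal S}a_{j\xi}\,\xi$ for $j\in J$, with $a_{j\xi}\ge0$. Suppose also that $W_\xi(u^{n+1})\le o(1)$ whenever $a_{j\xi}\lambda_j^{n+1}>0$ for some $j$. Then, with $\mu_\xi:=\sum_ja_{j\xi}\lambda_j(\{t_0\})$,
$$|u^+-\PP_{\C_{z_0}}u^-|^2\le\sum_{\{\xi,\xi'\}\subset\mathcal S,\ \xi\ne\xi'}\mu_\xi\,\mu_{\xi'}\ps{\xi}{\xi'}_+ .$$
\end{lem}

\begin{proof}
Put $\mu_\xi^n:=\sum_ja_{j\xi}h\lambda_j^{n+1}$. By (\ref{KT}), $u^+-u^n=\sum_{n\le l<n_+}\sum_\xi\mu_\xi^l\,\xi+o(1)$. In particular $u^+-u^-=\sum\mu_\xi\,\xi$.

If $\mu_\xi>0$, let $n(\xi)$ be the last $n$ with $\mu_\xi^n>0$. Along a subsequence, the order of these integers does not depend on $h$. Since $W_\xi(u^{n(\xi)+1})\le o(1)$, we obtain in the limit
$$W_\xi(u^+)\le\sum_{\xi':\ n(\xi')>n(\xi)}\mu_{\xi'}\ps{\xi}{\xi'}_+ .$$
Let $v:=\PP_{\C_{z_0}}u^-$. Then $\ps{u^--v}{u^+-v}\le0$ and $W_\xi(v)\ge0$. Therefore
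$$|u^+-v|^2\le\ps{u^+-u^-}{u^+-v}=\sum\mu_\xi\big(W_\xi(u^+)-W_\xi(v)\big)\le\sum\mu_\xi W_\xi(u^+).$$
Inserting the previous bound, each pair $\{\xi,\xi'\}$ occurs at most once.
\end{proof}

By (\ref{sat}) and (\ref{vel}), the lemma applies with $\mathcal S=\mathcal N$, each gradient being written as a multiple of its own direction. This gives (\ref{defect}) and proves (a).

\step{Step 5: Collision law under (G)}
Condition (G) says nothing directly about active constraints which do not define a facet of $\T_{z_0}$. They are handled by the next result, proved in Subsection \ref{s42}.

\begin{prop}\label{redundant}
Assume (G), and let $\mathcal S\subset\mathcal N$ be the set of facet normals of $\T_{z_0}$. Then $\ps{\xi}{\xi'}\le0$ for distinct $\xi,\xi'\in\mathcal S$, and $\nabla g_j(z_0)=\sum_{\xi\in\mathcal S}a_{j\xi}\,\xi$ with $a_{j\xi}\ge0$ for $j\in J$. Moreover there is $C$ such that, if $a_{j\xi}>0$,
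$$\min_{i\in J_\xi}g_i(z)\le Cg_j(z)\qquad\text{for all $z\in\Omega$ near }z_0.$$
\end{prop}

Suppose that $a_{j\xi}\lambda_j^{n+1}>0$, and let $\nu$ be given by (H2) at $z_0$. By (\ref{ind}), the point $(t^{n+1},q^{n+1}+4h\eta_h\nu/\delta)$ belongs to $\Omega$. By (\ref{sat}), $g_j=o(h)$ there. The proposition then gives $g_i(z^{n+1})\le o(h)$ for some $i\in J_\xi$, and (\ref{vel}) gives $W_\xi(u^{n+1})\le o(1)$. So Lemma \ref{last} applies to $\mathcal S$, and its right-hand side is zero. This proves (b). \qed

\section{Non-existence result}\label{s3}

We now prove Theorem \ref{T2}. We build a curve which passes through an obtuse edge at times $t_k\downarrow0$. Each time, it leaves with the velocity produced by two successive impacts, instead of the one prescribed by (\ref{M}). Any solution must stay close to this curve, and we show that
\begin{itemize}
\item a solution which hits the two faces in the right order at all large $k$ coincides with the curve, so it hits them simultaneously;
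\item a solution which fails to do so once hits them in the right order at all later passages.
\end{itemize}
These two facts are incompatible, because there is no first passage. The logical pattern is that of Benardete's paradox \cite{Be}.

\step{Step 1: Reduction to a wedge}
The following result is proved in Subsection \ref{s43}.

\begin{prop}\label{wedge}
If (G) fails, there are $z_*=(t_*,q_*)\in\Omega$ with $0<t_*<T$ and, after renumbering, disjoint sets $J_1\ni1$ and $J_2\ni2$ in $J(z_*)$ such that, near $z_*$:
\begin{itemize}
\item[(i)] $\nabla g_1$ and $\nabla g_2$ are independent and $\ps{\nabla g_1}{\nabla g_2}>0$;
\item[(ii)] if $j\in J_i$, then on $E:=\{g_1=g_2=0\}$ we have $g_j=0$, and $\nabla g_j$ is a positive multiple of $\nabla g_i$;
\item[(iii)] for any other $j\in J(z_*)$, $g_j=a_jg_1+b_jg_2$ with $a_j,b_j$ continuous and positive.
\end{itemize}
\end{prop}

The constraints in (iii) change neither $\Omega$, nor the cones of reactions, nor the sets $\C_z$, so we discard them. Choose a $C^m$ curve $\gamma$ with $\gamma(t_*)=q_*$ and $(t,\gamma(t))\in E$. For fixed constraints, take $\gamma$ constant. We use $x=q-\gamma(t)$ as the unknown and move $t_*$ to $0$. The problem keeps its form, with $f$ replaced by $f-\ddot\gamma$. It remains to construct a $C^\infty$ force in this frame.

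Now $g_j(t,0)=0$. After dividing $g_j$ by $|\nabla g_j(t,0)|$, we have for $j\in J_i$
\begin{equation}\label{loc}
g_j=\ps{\xi_i(t)}{x}+O(|x|^2),\qquad\nabla g_j=\xi_i(t)+O(|x|),\qquad\partial_tg_j=O(|x|),
\end{equation}
where $\xi_i(t)$ is a $C^1$ unit vector. Let $P_i(t)$ be the orthogonal projection onto $\xi_i(t)^\perp$, and let $\Pi(t):=P_2(t)P_1(t)$. We omit the argument when $t=0$. Put
$$c:=\ps{\xi_1}{\xi_2}\in\,]0,1[,\qquad s:=\sqrt{1-c^2},\qquad e:=\frac{\xi_1-c\xi_2}{s},\qquad\nu:=\xi_2-\frac{c}{2s}\,e.$$
Direct computation gives
\begin{equation}\label{alg}
\begin{gathered}
\ps{\xi_1}{e}=s,\quad\ps{\xi_2}{e}=0,\quad\ps{\xi_1}{\nu}=\frac c2,\quad\ps{\xi_2}{\nu}=1,\quad\ps{\xi_2}{P_1\nu}=1-\frac{c^2}2,\\
\Pi e=c^2e,\qquad-P_2\nu=\frac{c}{2s}\,e,\qquad-\Pi\nu=\Big(\frac{c}{2s}+\frac{cs}2\Big)e.
\end{gathered}
\end{equation}
We work in a neighbourhood of the origin where $\ps{\nabla g_j}{\nu}\ge c/4$ for all $j$.

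\step{Step 2: The force}
Let $t_k:=2^{-k^3}$, $v_k:=2^{-k^4}$ and $\epsilon_k:=2^{-k^2}$. For large $k$,
\begin{equation}\label{scales}
v_{k+1}\le t_kv_k,\qquad kt_k\le\epsilon_k,\qquad t_k/t_{k-1}\le\epsilon_k,\qquad\epsilon_k=o(\epsilon_{k-1}).
\end{equation}
Fix two smooth functions on $[0,1]$. The function $\Phi$ is convex, vanishes on $[0,\frac14]$ and satisfies $\Phi(\frac12)=1$. The function $\chi$ takes values in $[0,1]$, vanishes on $[0,\frac12]$ and equals $1$ on $[\frac34,1]$. Define
\begin{align*}
y_k^-(t)&:=v_k\Big[(t_k-t)+\frac k2(t-t_k)^2\Big]\nu,\\
y_k^+(t)&:=-v_k(t-t_k)\Pi(t_k)\nu+\Big[\frac k2v_k(t-t_k)^2+v_{k-1}t_{k-1}\Phi\Big(\frac t{t_{k-1}}\Big)\Big]\nu,\\
y(t)&:=\big(1-\chi(t/t_k)\big)\,y^+_{k+1}(t)+\chi(t/t_k)\,y_k^-(t)\qquad\text{for }t_{k+1}\le t\le t_k.
\end{align*}
We set $f:=\ddot y$ on each interval $]t_{k+1},t_k[$, for large $k$. With
$$\varphi_k(t):=kv_k(t-t_k)+v_{k-1}\Phi'(t/t_{k-1}),$$
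we have
\begin{equation}\label{force}
f=\dot\varphi_k\,\nu\ \text{ on }[\tfrac34t_k,\tfrac12t_{k-1}],\qquad\dot y=-v_k\Pi(t_k)\nu+\varphi_k\nu\ \text{ on }]t_k,\tfrac12t_{k-1}].
\end{equation}
In particular $f=kv_k\nu$ on $[\frac34t_k,\frac14t_{k-1}]$, so $f$ is smooth across $t_k$. On $[t_{k+1},t_k]$ we have $|f^{(l)}|\le C_lv_kt_k^{-1-l}$, which tends to $0$ for each $l$. Hence $f$ is $C^\infty$ and flat at $0^+$, and $\int_0^{t_k}|f|\le Cv_k$. We extend $f$ smoothly to later times.

Before the time $t_*$, we take for the force the acceleration of a curve which stays in the interior of $Q(t)$ and equals $x(t)=\exp(1/t)\,\nu$ for small $t<0$ in the moving frame. Such a curve can be continued back to the initial time. Indeed, by Lemma \ref{good}, from any point $(t,q)$ where all the $g_i$ are positive, they remain positive on the segment $(t-\tau,q+\tau w)$, $0\le\tau\le\min\{t,\theta/(1+L)\}$. Finitely many such segments suffice, and we round off the corners. The initial data are those of this curve.

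Suppose that a solution $(x,u)$ exists beyond $t_*$. Until $t_*$ it follows this curve, since it meets no constraint. Thus $x(0)=0$ and $u^-(0)=0$, and (\ref{M}) gives $u^+(0)=0$. In what follows $k$ is large, constants do not depend on $k$, and $o(\cdot)$ refers to $k\to\infty$.

\step{Step 3: A comparison lemma and a priori bounds}
\begin{lem}\label{comp}
Let $w$ be Lipschitz on $[t',t'']$, with $w(t)\in\C_{t,x(t)}$ for $t'<t<t''$. Then, for $t'<t\le t''$,
$$|u^-(t)-w(t)|\le|u^+(t')-w(t')|+\int_{t'}^t|f-\dot w|.$$
\end{lem}

\begin{proof}
At a jump of $u$, the quantity $|u-w|$ does not increase, by (\ref{M}). At a continuity point of $u$ where $g_j$ is active, the function $g_j(\cdot,x(\cdot))$ is differentiable and minimal. So $V_j(t,x,u)=0$ there, and $\ps{\nabla g_j}{u-w}=-V_j(t,x,w)\le0$. The chain rule for $BV$ functions gives $d|u-w|^2\le2|u-w|\,|f-\dot w|\,dt$, which implies the claim.
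\end{proof}

Let $U(t):=\sup_{]0,t[}|u|$. On $[0,t]$ we have $|x|\le tU(t)$. By (\ref{loc}), the constant vector $w=CtU(t)\nu$ is admissible there if $C$ is large enough. The lemma gives $U(t)\le2|w|+\int_0^t|f|$, hence $U(t)\le2\int_0^t|f|$ for small $t$. Consequently
\begin{equation}\label{apriori}
U(\tfrac14t_{k-1})\le Cv_k,\qquad U(t)\le C\big(v_k+\varphi_k(t)\big)\quad\text{for }t_k\le t\le\tfrac12t_{k-1}.
\end{equation}

On $]t_{k+1},\frac12t_k[$, take $w=\dot y+C_1t_kv_k\nu$, so that $\dot w=f$. Here $|x|\le Ct_kv_k$ and $\varphi_{k+1}\ge0$. By (\ref{loc}), (\ref{scales}) and (\ref{force}),
$$V_j(t,x,w)\ge-C|x|-Cv_{k+1}+\tfrac c4C_1t_kv_k\ge0$$
if $C_1$ is large enough. The lemma gives $u-\dot y=O(t_kv_k)$ on this interval, and then $x-y=O(t_k^2v_k)$.

On $[\frac12t_k,\frac34t_k]$, the curve $y$ is within $O(t_k^2v_k)$ of a multiple of $\nu$ whose coefficient lies between $\frac14t_kv_k$ and $Ct_kv_k$. Thus $g_j(t,y)\ge C^{-1}t_kv_k$ there. As long as $x$ has no contact, $x-y$ is affine. So $x$ has no contact on this interval, and we can write there
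\begin{equation}\label{ab}
x-y=a_k+(t-t_k)b_k,\qquad M_k:=|b_k|+|a_k|/t_k\le Ct_kv_k.
\end{equation}

\step{Step 4: Passage through the edge}
Put $\tau:=t-t_k$ and $\alpha:=|a_k|$, so that $\alpha/v_k=O(t_k^2)$. For $|\tau|\le t_k/4$ and until the next contact, $x=y_k^-+a_k+\tau b_k$. By (\ref{loc}), for $j\in J_i$,
\begin{equation}\label{gap}
g_j(t,x)=\ps{\xi_i}{a_k}-v_k\tau\ps{\xi_i}{\nu}+o(\alpha+v_k|\tau|).
\end{equation}
So this contact occurs at some $\tau_1$ with $v_k|\tau_1|\le C\alpha$, and the incoming velocity is
$$u^-=-v_k\nu+b_k+O(k\alpha).$$
We call $k$ \emph{regular} if only constraints of $J_1$ are active at $\tau_1$, and \emph{singular} otherwise. If $a_k=0$, then $\tau_1=0$ and the contact is at $x=0$, so $k$ is singular.

Consider a point with $v_k|\tau|+|x|=O(\alpha)$. For $j\in J_i$ and $w=O(v_k)$, (\ref{loc}) gives
\begin{equation}\label{Vj}
V_j(t,x,w)=\ps{\xi_i(t_k)}{w}+O(\alpha).
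\end{equation}
Suppose that some constraints of $J_i$ are active at this point, that $u^-=O(v_k)$, and that $\ps{\xi_i(t_k)}{u^-}\le-C^{-1}v_k$. Let $u'$ be the projection of $u^-$ onto the set of velocities admissible for these constraints alone. We claim that
\begin{equation}\label{proj}
u'=P_i(t_k)u^-+O(\alpha).
\end{equation}
Indeed, that set contains $C\alpha\nu$, so $u'=O(v_k)$. We have $u'-u^-=\sum\mu_j\nabla g_j$ with $\mu_j\ge0$, and pairing with $\nu$ gives $\sum\mu_j=O(v_k)$. So $u'-u^-$ is parallel to $\xi_i(t_k)$ up to $O(\alpha)$. Since $u^-$ is not admissible, $V_j(t,x,u')=0$ for some $j\in J_i$. By (\ref{Vj}), $\ps{\xi_i(t_k)}{u'}=O(\alpha)$, and (\ref{proj}) follows.

\emph{Suppose that $k$ is singular.} We apply (\ref{proj}) with $i=2$. By (\ref{alg}), $u'=\frac c{2s}v_ke+o(v_k)$, which is also admissible for $J_1$. So $u^+=u'$. We put $\tau_2:=\tau_1$.

\emph{Suppose that $k$ is regular.} At $\tau_1$, (\ref{proj}) with $i=1$ gives $u^+$. Consider the subsequent times with $v_k(\tau-\tau_1)\le C_2\alpha$, up to the first contact with $J_2$. By (\ref{apriori}) and (\ref{Vj}), the constant vector $P_1(t_k)(-v_k\nu+b_k)+C_1\alpha\nu$ is admissible at these times if $C_1=C_1(C_2)$ is large. Lemma \ref{comp} gives
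$$u=P_1(t_k)(-v_k\nu+b_k)+O(k\alpha).$$
By (\ref{alg}), the $g_j$ with $j\in J_2$ then decrease at a rate at least $v_k/2$. At $\tau_1$ they are at most $C\alpha$, with $C$ independent of $C_2$. Choosing $C_2>2C$, one of them vanishes at a first time $\tau_2$ with $v_k|\tau_2|=O(\alpha)$. There we apply (\ref{proj}) with $i=2$. Again $u'$ is admissible for $J_1$, by (\ref{alg}), so $u^+=u'$.

In both cases the velocity just after $\tau_2$ is $\bar u_k+O(k\alpha)$, where
$$\bar u_k:=\begin{cases}\Pi(t_k)(-v_k\nu+b_k)&\text{if $k$ is regular,}\\ P_2(t_k)(-v_k\nu+b_k)&\text{if $k$ is singular.}\end{cases}$$
Note that $\bar u_k=O(v_k)$ and $\ps{\xi_i(t_k)}{\bar u_k}\ge0$ for $i=1,2$. Put $b_k':=\bar u_k+v_k\Pi(t_k)\nu$. By (\ref{alg}) and (\ref{ab}),
\begin{equation}\label{bprime}
b_k'=\begin{cases}\Pi(t_k)b_k&\text{if $k$ is regular,}\\ -\frac{cs}2v_ke+O(t_kv_k)&\text{if $k$ is singular.}\end{cases}
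\end{equation}

\step{Step 5: Leaving the edge}
For $t_k+\tau_2<t<\frac12t_{k-1}$, take $w=\bar u_k+(\varphi_k+C_1k\alpha)\nu$, so that $\dot w=f$. If $\varphi_k+C_1k\alpha\ge0$, then (\ref{loc}) gives
$$V_j(t,x,w)\ge-C\big(|x|+v_k|\tau|\big)+\tfrac c4(\varphi_k+C_1k\alpha).$$
For $\tau\le0$, we have $|x|+v_k|\tau|+|\varphi_k|\le Ck\alpha$. For $\tau>0$, we have $\varphi_k\ge kv_k\tau$, and (\ref{apriori}) gives
$$|x|+v_k\tau\le C\alpha+C\tau(v_k+\varphi_k)\le C\alpha+o(1)\varphi_k.$$
So $w$ is admissible if $C_1$ is a large constant, and Lemma \ref{comp} gives $u=w+O(k\alpha)$.

By (\ref{force}), it follows that $u-\dot y=b_k'+O(k\alpha)$ from the time $t_k+\max\{\tau_2,0\}$ up to $\frac12t_{k-1}$. At the first of these times, $x-y=O(\alpha)$. Comparing with (\ref{ab}) at rank $k-1$, we find
$$b_{k-1}=b_k'+O(k\alpha),\qquad a_{k-1}=t_{k-1}b_k'+O(\alpha+t_k|b_k'|).$$
Since $\alpha\le t_kM_k$, (\ref{scales}) yields
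\begin{equation}\label{rec}
|b_{k-1}-b_k'|+\Big|\frac{a_{k-1}}{t_{k-1}}-b_k'\Big|\le C\epsilon_k\big(M_k+|b_k'|\big).
\end{equation}

\step{Step 6: The contradiction}
Consider the property
$$(S_k)\qquad\text{there is $\sigma>0$ such that}\quad|b_k+\sigma e|+\Big|\frac{a_k}{t_k}+\sigma e\Big|\le\epsilon_k\sigma.$$
The next three assertions hold for all $k$ larger than some $k_0$.

\medskip\noindent\emph{1) If $k$ is singular, then $(S_{k-1})$ holds.} Take $\sigma=csv_k/2$. By (\ref{ab}), (\ref{bprime}) and (\ref{rec}), the left-hand side of $(S_{k-1})$ is at most $C\epsilon_k\sigma\le\epsilon_{k-1}\sigma$.

\medskip\noindent\emph{2) If $(S_k)$ holds, then $k$ is regular and $(S_{k-1})$ holds.} Here $\alpha>0$ and $a_k=-\alpha(e+o(1))$. At $\tau_1$, (\ref{gap}) and (\ref{alg}) give
$$g_j=-s\alpha-\tfrac c2v_k\tau_1+o(\alpha)\quad(j\in J_1),\qquad g_j=-v_k\tau_1+o(\alpha)\quad(j\in J_2).$$
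The first quantities are nonnegative, so $-v_k\tau_1\ge(2s/c+o(1))\alpha$ and the second ones are positive. Thus $k$ is regular. Since $\Pi e=c^2e$, (\ref{bprime}) gives $b_k'=-c^2\sigma e+O(\epsilon_k\sigma)$. By (\ref{rec}), $(S_{k-1})$ holds with $c^2\sigma$ in place of $\sigma$.

\medskip\noindent\emph{3) If $k$ is regular, then $M_{k-1}\le CM_k$.} This follows from (\ref{bprime}) and (\ref{rec}).

\medskip
By 1) and 2), if $k$ is singular then every $l$ with $k_0<l<k$ is regular. So at most one index larger than $k_0$ is singular, and all large indices are regular. For such an index $k$ and all $l>k$, 3) and (\ref{ab}) give
$$M_k\le C^{\,l-k}M_l\le C^{\,l-k+1}t_lv_l,$$
which tends to $0$ as $l\to\infty$. Hence $a_k=0$, and $k$ is singular. This contradiction proves Theorem \ref{T2}. \qed

\section{Auxiliary results}\label{s4}

In this section only (H1) and (H2) are used.

\subsection{Two lemmas on dihedral angles}

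The first lemma is a classical fact about acute-angled polyhedra, going back to Coxeter \cite{Co}. We include a proof.

\begin{lem}\label{cox}
Let $P$ be a polyhedron with nonempty interior and no obtuse dihedral angle. Then any two distinct facet normals satisfy $\ps{\xi}{\xi'}\le0$. If the facet normals lie in an open half-space, they are linearly independent.
\end{lem}

\begin{proof}
Let $F$ be a facet, given by an affine inequality $\phi\ge0$ with $\nabla\phi=\xi$. Inside $\{\phi=0\}$, $F$ is defined by the inequalities of the adjacent facets. For $x\in P$, the point $x-\phi(x)\xi$ satisfies these inequalities, so it belongs to $P$. Take $x\notin F$ in another facet, with normal $\xi'$. The inequality of that facet gives $-\phi(x)\ps{\xi}{\xi'}\ge0$.

A linear relation between the normals can be written $\sum a_\xi\xi=\sum b_{\xi'}\xi'$, with nonnegative coefficients and disjoint supports. The scalar product of the two sides is nonpositive, so both sides vanish. The half-space condition then forces all the coefficients to vanish.
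\end{proof}

We call $z\in\Omega$ an \emph{obtuse point} if its active gradients are not all parallel and have pairwise positive scalar products. The cone $\T_z$ then has a face of codimension two, and the dihedral angle there is obtuse. So (G) excludes obtuse points with $0<t<T$.

\begin{lem}\label{slice}
Let $z_0\in\Omega$ and $J=J(z_0)$. Let $z_k\to z_0$ and $r_k\to0^+$ be such that $g_i(z_k)/r_k\to c_i\in[0,\infty]$ for $i\in J$. Suppose that
$$P:=\{x,\ c_i+\ps{\nabla g_i(z_0)}{x}\ge0\ \ \forall i\in J\}$$
has an obtuse dihedral angle, with normals $\xi_1,\xi_2$. Let $x_*$ be in the relative interior of the corresponding face. Then for large $k$ there are obtuse points
$$z_k'=z_k+\big(0,r_k(x_*+y_k)\big),\qquad y_k\in\operatorname{span}(\xi_1,\xi_2),\quad y_k=O(1),$$
such that $\nabla g_i(z_0)\in\R_+\xi_1+\R_+\xi_2$ for all $i\in J(z_k')$.
\end{lem}

\begin{proof}
By (H2), $P$ has nonempty interior. Let $J_*$ be the set of indices whose inequality is an equality at $x_*$. Their gradients at $z_0$ lie in $\R_+\xi_1+\R_+\xi_2$, and both extreme directions occur.

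Write $y=a(\xi_1-\xi_2)+b(\xi_1+\xi_2)$, with $(a,b)$ in a small square $[-a_0,a_0]^2$, and put
$$\psi_{i,k}(a,b):=g_i\big(z_k+(0,r_k(x_*+y))\big)/r_k.$$
For $i\notin J_*$ and large $k$, these functions are positive on the square. For $i\in J_*$, they converge in $C^1$ to $\ps{\nabla g_i(z_0)}{y}$, so they are strictly increasing in $b$. Hence the zero set of $\min_i\psi_{i,k}$ is the graph of a continuous function of $a\in[-a_0,a_0]$. This function converges uniformly to $\frac{1-c}{1+c}|a|$, where $c=\ps{\xi_1}{\xi_2}$.

Group the indices of $J_*$ according to the direction of $\nabla g_i(z_0)$. For each group, consider the set of $a$ such that one of its constraints vanishes at the corresponding point of the graph. These closed sets cover $[-a_0,a_0]$. For large $k$, the end $-a_0$ belongs only to the set of $\xi_1$, and the end $a_0$ only to that of $\xi_2$. By connectedness, two of the sets meet. This gives $z_k'$, which is an obtuse point for large $k$ by continuity of the gradients.
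\end{proof}

\subsection{Redundant constraints (Proposition \ref{redundant})}\label{s42}

By Lemma \ref{cox} and (H2), the vectors of $\mathcal S$ are independent and have pairwise nonpositive scalar products. Farkas' lemma gives the coefficients $a_{j\xi}\ge0$. Put $J':=\bigcup_{\xi\in\mathcal S}J_\xi$ and $\Omega':=\{g_i\ge0\ \ \forall i\in J'\}$.

\medskip\noindent{\bf 1)} \emph{The sets $\Omega$ and $\Omega'$ coincide near $z_0$.} Otherwise, take points of $\Omega'\setminus\Omega$ tending to $z_0$, and move them in the direction $\nu$ of (H2) until they enter $\Omega$. We obtain points $z_k\in\Omega$, tending to $z_0$, whose active sets are nonempty and disjoint from $J'$. Along a subsequence, $J(z_k)=J^0$ is fixed, and all the ratios $g_i(z_k)/g_j(z_k)$, $i,j\in J\setminus J^0$, converge in $[0,\infty]$.

We define sets $J^0\subsetneq J^1\subsetneq\dots$, ending with $J$. Given $J^{l-1}\ne J$, put
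$$r_k:=\min_{i\in J\setminus J^{l-1}}g_i(z_k),\qquad c_i:=\lim_k g_i(z_k)/r_k,\qquad J^l:=\{i\in J,\ c_i<\infty\}.$$
Then $c_i=0$ for $i\in J^{l-1}$, and $c_i\ge1$ for the other indices. Let $P^l$ be the corresponding polyhedron of Lemma \ref{slice}, and let
$$\T^l:=\{x,\ \ps{\nabla g_i(z_0)}{x}\ge0\ \ \forall i\in J^l\}.$$
The tangent cone of $P^l$ at $0$ is $\T^{l-1}$, and its recession cone is $\T^l$.

By (G) and Lemma \ref{slice}, $P^l$ has no obtuse dihedral angle. By Lemma \ref{cox}, its facet normals are independent, so $P^l$ is a translate of $\T^l$. Hence every facet normal of $\T^{l-1}$ is a facet normal of $\T^l$. By induction, every facet normal of $\T^0$ belongs to $\mathcal S$. But $\T^0$ has a facet, whose normal is the direction of $\nabla g_i(z_0)$ for some $i\in J^0$. This contradicts $J^0\cap J'=\emptyset$.

\medskip\noindent{\bf 2)} \emph{The inequality.} Let $a_{j\xi}>0$. By independence, we can choose $w$ such that $\ps{\xi}{w}=-1$, while $\ps{\xi'}{w}$ is positive and small for the other $\xi'\in\mathcal S$. Then $\ps{\nabla g_j(z_0)}{w}=-2\kappa<0$.

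For $z\in\Omega$ near $z_0$, put $\tau:=\min_{i\in J_\xi}g_i(z)/(\beta|w|)$. The point $z+(0,\tau w)$ belongs to $\Omega'$, hence to $\Omega$. Therefore $0\le g_j(z+(0,\tau w))\le g_j(z)-\kappa\tau$, which is the required inequality. \qed

\subsection{Existence of a wedge (Proposition \ref{wedge})}\label{s43}

If (G) fails, Lemma \ref{slice} with a constant sequence $z_k$ provides obtuse points with $0<t<T$. Among them, choose $z_0$ with the least number of active constraints, and put $J:=J(z_0)$. Every obtuse point near $z_0$ then has exactly $J$ as its active set.

The cone $\T_{z_0}$ has an obtuse dihedral angle. We number the constraints so that its normals $\xi_1,\xi_2$ are the directions of $\nabla g_1(z_0)$ and $\nabla g_2(z_0)$. Lemma \ref{slice} with $z_k=z_0$ shows that $\nabla g_j(z_0)\in\R_+\xi_1+\R_+\xi_2$ for all $j\in J$. So $\T_{z_0}$ is a wedge.

Near $z_0$, the set $E=\{g_1=g_2=0\}$ is a submanifold of codimension two. It meets each plane parallel to $\{0\}\times\operatorname{span}(\xi_1,\xi_2)$ at most once. Let $z_k\in E\setminus\{z_0\}$ tend to $z_0$, and apply Lemma \ref{slice} with $r_k=|z_k-z_0|^{1/2}$, $c_i=0$ and $x_*=0$. The obtuse point $z_k'$ has active set $J$, so it lies in $E$, and therefore $z_k'=z_k$. This proves that all the $g_j$, $j\in J$, vanish on $E$ near $z_0$.

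Taking $g_1$ and $g_2$ as two of the local coordinates, we can then write $g_j=a_jg_1+b_jg_2$ with continuous coefficients. On $E$, the gradients $\nabla g_j$ thus span a plane and make pairwise acute angles. Choose $z_*$, in a small neighbourhood of $z_0$ in $E$, where they have the largest number of distinct directions. Their partition by direction is then constant on $E$ near $z_*$.

Let $J_1$ and $J_2$ be the classes of the two extreme directions, and renumber so that $1\in J_1$ and $2\in J_2$. The new set $\{g_1=g_2=0\}$ is a submanifold of codimension two containing $E$, so it equals $E$ near $z_*$. This gives (i) and (ii). For the remaining $j\in J$, the coefficients of $g_j$ with respect to the new pair $(g_1,g_2)$ are positive at $z_*$, which gives (iii). \qed

\section{Application to the modelling of inelastic collisions}\label{s5}

Consider $N_s$ rigid spheres in $\R^D$, with centres $q_i$, radii $r_i>0$ and masses $m_i>0$. The constraints are
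$$D_{ij}(q):=|q_i-q_j|-r_i-r_j\ge0.$$
The configuration space carries the scalar product $\sum_im_i\ps{u_i}{v_i}$, which a linear change of variables turns into the Euclidean one. For $D=3$ this is the model of \cite[Section 4]{BL}.

\begin{cor}
For all $D$ and $N_s$ and all forces satisfying (H3), the scheme converges, up to a subsequence, to a motion satisfying (\ref{P}) and Theorem \ref{T1}(a). If $D=1$ or $N_s\le2$, this motion satisfies (\ref{M}). If $D\ge2$ and $N_s\ge3$, then, whatever the radii and the masses, there are $C^\infty$ forces $f_i(t)$ and initial data for which (\ref{P})--(\ref{M}) has no solution.
\end{cor}

\begin{proof}
Assumption (H1) holds because the centres stay apart. For (H2), join $i$ and $j$ when $D_{ij}\le1$. Choose one sphere $i_0$ in each connected component, and give each sphere $i$ of this component the velocity $q_i-q_{i_0}$. These velocities are uniformly bounded, and they increase each $D_{ij}\le1$ at the rate $|q_i-q_j|\ge r_i+r_j$.

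The gradients of two contacts with no common sphere are orthogonal. For two contacts $\{i,j\}$ and $\{j,k\}$, the scalar product of the gradients is $m_j^{-1}\cos\vartheta$, where $\vartheta$ is the angle at $q_j$ between $q_i$ and $q_k$. If $D=1$, then $\vartheta=\pi$. If $N_s\le2$, there is at most one constraint. In both cases (G) holds.

Otherwise, take three spheres, call $j$ the largest one, and let the two others touch it. They touch each other for an angle $\vartheta\le\pi/3$, so they are disjoint for $\vartheta=5\pi/12$. Place the remaining spheres far away. Exactly two constraints are then active, and they form an obtuse dihedral angle. Theorem \ref{T2} applies.
\end{proof}

\end{document}
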